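\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{Simplex-avoiding sets in the Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Castro-Silva, Oliveira, Slot, and Vallentin bounded the density of
  triangle-avoiding sets in the Hamming cube by a recursive theta number
  and conjectured how this bound decays with the dimension.  We prove their
  conjecture and find the exact rate of decay.  We then show that sets
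  avoiding $r$-point regular simplices of side~$\sigma n$,
  for~$\sigma < 1/2$, have exponentially small density, with a rate that
  does not depend on~$r$.  For~$\sigma$ close to~$1/2$ we determine the
  optimal rate as~$r \to \infty$; it is attained by Hamming balls.  It
  follows that regular simplices are exponentially Ramsey with a common
  base.
\end{abstract}

\maketitle

\section{Introduction}

The theta number of Lovász~\cite{Lovasz} is a semidefinite programming
bound for the independence number of a graph.  Castro-Silva, Oliveira,
Slot, and Vallentin~\cite{CSOSV23} extended it to uniform hypergraphs by a
recursion over links, so that $\alpha(H) \leq \vartheta(H)$ for every such
hypergraph~$H$.  Their main example concerns subsets of the Hamming
cube~$\Ham^n = \{0,1\}^n$ that contain no equilateral triangle of a given
side.  They computed the theta number in terms of Krawtchouk and Hahn
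polynomials, and stated its asymptotic behavior as a conjecture.

In this paper we prove a sharp form of the conjecture.  We then turn to the
independence number itself, for simplices with any number of vertices.

An \defi{$(r, s)$-simplex} is a set of~$r \geq 2$ points of~$\Ham^n$ at
pairwise Hamming distance~$s$, and~$H_r(n, s)$ is the hypergraph on~$\Ham^n$
whose edges are these simplices.  Throughout,~$s = s(n)$ is a positive even
integer,~$r$ is fixed, and~$n \to \infty$.  We
write~$h(x) = -x \ln x - (1-x) \ln(1-x)$.

\subsection{Triangles and the theta number}

Conjecture~7.3 of~\cite{CSOSV23} states that $\vartheta(H_3(n, s)) / 2^n$
decays exponentially if~$s$ is the even integer nearest to~$\sigma n$ for a
fixed~$\sigma < 1/2$, and decays like~$1/n$ if~$\sigma = 1/2$.
For~$0 < \sigma < 1/2$, define~$\kappa \in (0, 1/2)$ and~$E(\sigma)$ by
\begin{gather*}
  2\sqrt{\kappa(1-\kappa)} = \sqrt{2\sigma - 3\sigma^2} - \sigma,\\
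  2E(\sigma) = h(\kappa) - h(\sigma) + \sigma \ln 2
  + (1-\sigma)\, h\Bigl(\frac{\sigma}{2(1-\sigma)}\Bigr).
\end{gather*}

\begin{theorem}\label{thm:theta}
  \textup{(i)} If~$s/n \to \sigma \in (0, 1/2)$, then~$E(\sigma) > 0$ and
  \[
    \vartheta(H_3(n, s)) / 2^n = e^{-(E(\sigma) + o(1)) n}.
  \]
  \textup{(ii)} If~$n - 2s$ is bounded, then
  $\vartheta(H_3(n, s)) / 2^n = (2\max\{1, 2s - n\} + o(1)) / n$.
\end{theorem}

For instance,~$E(1/3) \approx 0.024$ and~$E(1/4) \approx 0.032$.  The
formula of~\cite{CSOSV23} involves the smallest eigenvalues of two graphs,
one in the Hamming scheme and one in the Johnson scheme.
For~$n/2 < s \leq 2n/3$ both were found by Brouwer, Cioabă, Ihringer, and
McGinnis~\cite{BCIM}, whose results
give~$\vartheta(H_3(n,s)) / 2^n = 2 - n/s$.  For~$\sigma \leq 0.17$, Ning,
Koolen, and Zhang~\cite{NKZ} bounded the Hamming eigenvalue; we will see
that the Johnson eigenvalue is the one that decides the rate.

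\subsection{Simplices and the independence number}

Frankl and Rödl~\cite{FR} proved that forbidding a simplex forces
exponentially small density, in particular for~$r$ pairwise orthogonal
$\pm 1$ vectors, which is the case~$s = n/2$.  Their rate deteriorates very
quickly with~$r$.  Kupavskii, Sagdeev, and Zakharov~\cite{KSZ} obtained
rates of order~$1/r$ for simplices of side~$O(n/r)$.  For fixed~$s$, Balogh,
Chen, and Li~\cite{BCL} showed that the largest density has
order~$n^{-s/2}$ for every~$r$.  Mukkamala and Ravi~\cite{MR} deduced
exponential decay for triangles from the Frankl--Rödl theorem, with an
unspecified rate, and asked for~$\alpha(H_r(n, s))$ when~$s$ is linear
in~$n$.

Our second theorem answers this at the exponential scale when~$r$ is large
and~$s$ is close to~$n/2$.  For~$0 \leq t \leq 1$ write
\[
  \Lambda(t) = \ln 2 - h\Bigl(\frac{1 - \sqrt{t}}{2}\Bigr)
  = \sum_{k \geq 1} \frac{t^k}{2k(2k-1)}.
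\]
This function is increasing and convex,
and~$t/2 \leq \Lambda(t) \leq t \ln 2$.

\begin{theorem}\label{thm:alpha}
  There is an absolute constant~$c > 0$ such that, if~$r \geq 2$
  and~$(n - 2s)/n \to t \in [0, c]$, then
  \[
    e^{-(\Lambda(t + (1-t)/r) + o(1)) n} \leq \frac{\alpha(H_r(n, s))}{2^n}
    \leq e^{-(\Lambda(t + c/r) + o(1)) n}.
  \]
\end{theorem}

Both exponents tend to~$\Lambda(t)$ as~$r \to \infty$.  The Hamming ball
with the Johnson radius~$(1 - \sqrt{t})n/2$ has
density~$e^{-(\Lambda(t) + o(1))n}$.  So every set that is exponentially
larger than this ball contains simplices of side exactly~$s$ with as many
vertices as we like, and no smaller threshold has this property.

For~$t = 0$ the theorem says that the optimal rate for sets without~$r$
pairwise orthogonal vectors has order~$1/r$, whereas the theta number for
triangles gives no exponential decay at all.  On the sphere, Zakharov~\cite{Zakharov}
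bounded the measure of such sets by $\exp(-\Omega(\min\{\sqrt{n}, n/r\}))$.

\subsection{Euclidean Ramsey theory and weak sunflowers}

Let~$\chi(\R^n, r)$ be the least number of colors in a coloring of~$\R^n$
without~$r$ points of the same color at pairwise distance~$1$.  A \defi{weak
  $r$-sunflower} is a family of~$r$ sets whose pairwise intersections all
have the same size.

\begin{corollary}\label{cor:uniform}
  There is an absolute constant~$c' > 0$ such that, for every~$r \geq 2$
  and all large enough~$n$:
  \begin{enumerate}
  \item[(i)] $\alpha(H_r(n, s)) \leq 2^n e^{-c' \sigma (1 - 2\sigma + 1/r) n}$
    if~$s/n \to \sigma \in (0, 1/2]$;
  \item[(ii)] $\chi(\R^n, r) \geq e^{c' n}$;
  \item[(iii)] a family of subsets of an $n$-set without a weak
    $r$-sunflower has at most~$2^n e^{-c' n}$ members.
  \end{enumerate}
\end{corollary}

In the earlier bounds known to us, the rates in~(ii) and~(iii) tend to zero
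with~$r$.  Kupavskii, Sagdeev, and Zakharov~\cite{KSZ} obtained the
bases~$(1.239\ldots)^{1/r}$ and $2 (1.207\ldots)^{-1/r}$, respectively.
Akhiiarov, Koshelev, Kupavskii, and Raigorodskii~\cite{AKKR} recently
improved the numerical bases in~(ii) using the same product construction.
For measurable colorings, the recursive theta number gave a rate of
order~$1/r^2$~\cite{CSOSV22}.

\subsection{Methods and open cases}

Theorem~\ref{thm:theta} is proved in~\S\ref{sec:theta} from a three-term
recurrence.  The number~$\kappa$ locates the first sign change of the Hahn
polynomials, as in the second linear programming bound of McEliece,
Rodemich, Rumsey, and Welch~\cite{MRRW}.

The proof of Theorem~\ref{thm:alpha} does not use the theta number.  Given
a dense set, we find in~\S\ref{sec:approx} measures on it whose barycenters
have approximately the right inner products.  In~\S\ref{sec:exact} we make
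the inner products exact, so that each new vertex of the simplex costs only
a subexponential factor.  Both steps rely on a variational lemma, given
in~\S\ref{sec:measures}.  Trading entropy for concentration is a familiar
idea; see Eldan~\cite{Eldan}.  Fourier decay for inner products of
high-entropy sources was proved by Rao and Yehudayoff~\cite{RY}; we need
nearly sharp constants, which we get from an inequality of
Beckner~\cite{Beckner}.  Reverse hypercontractivity was applied to the
Frankl--Rödl problem by Benabbas, Hatami, and Magen~\cite{BHM}.

We do not determine the optimal rate for any fixed~$r$, nor its limit
in~$r$ when~$t > c$.  Some restriction on~$t$ is necessary in
Theorem~\ref{thm:alpha}, since for small~$\sigma$ a Gilbert--Varshamov code
of minimum distance greater than~$s$ is larger than the ball.  The
constant~$c$ is small, and~$n$ has to be very large in terms of~$r$.

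\subsection{Notation}

We write~$x \cdot y$ and~$\|x\|$ for the Euclidean inner product and norm,
and~$\langle \cdot, \cdot \rangle$ for the trace inner product of matrices.
A \defi{measure} is always a probability measure on the cube, and~$\omega$
is the uniform one.  We denote by~$\nu[B]$ the measure~$\nu$ conditioned on
a set~$B$.  The relative entropy
is~$\KL{\mu}{\nu} = \sum_x \mu(x) \ln(\mu(x)/\nu(x))$,
so~$\KL{\nu[B]}{\nu} = -\ln \nu(B)$.  We
abbreviate~$D(\mu) = \KL{\mu}{\omega}$.


\section{Decay of the theta number}\label{sec:theta}

Let~$s \leq 2n/3$.  Consider the graph on~$\Ham^n$ that joins words at
distance~$s$, and its subgraph induced on the set~$\Ham^n_s$ of words of
weight~$s$.  Their degrees are~$\binom{n}{s}$
and~$v = \binom{s}{s/2} \binom{n-s}{s/2}$.  Divided by the degree, the
eigenvalues of the first graph are the values~$K_k = K^n_k(s)$ of the
Krawtchouk polynomials, with multiplicity~$\binom{n}{k}$
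for~$0 \leq k \leq n$.  Those of the second are the
values~$Q_k = Q^{n,s}_k(s/2)$ of the Hahn polynomials, with
multiplicity~$d_k = \binom{n}{k} - \binom{n}{k-1}$
for~$0 \leq k \leq \min\{s, n-s\}$.  The polynomials are normalized to
be~$1$ at the origin.

Set~$M_K = \min_k K_k$ and~$M_Q = \min_k Q_k$.  All we need to know about
the theta number is the formula
\begin{equation}\label{eq:formula}
  \frac{\vartheta(H_3(n, s))}{2^n} = 1 - \frac{1}{(1 - M_K)(1 - M_Q)},
\end{equation}
which combines Theorems~7.1 and~7.2 of~\cite{CSOSV23}.

Both minima are negative, since adjacency matrices have trace zero.  The
matrix~$K^n_k(d(x,y))$, where~$d$ is the Hamming distance, is positive
semidefinite.  Its restriction to~$\Ham^n_s$ is invariant and has unit
diagonal, so it is a convex combination of the
matrices~$Q^{n,s}_j(d(x,y)/2)$.  Hence~$M_Q \leq M_K < 0$,
and~\eqref{eq:formula} gives
\begin{equation}\label{eq:only-hahn}
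  |M_Q| / 2 \leq \vartheta(H_3(n, s)) / 2^n \leq 2 |M_Q|.
\end{equation}

Taking the trace of the square of each adjacency matrix we get
\begin{equation}\label{eq:parseval}
  \sum_k \binom{n}{k} K_k^2 = 2^n \binom{n}{s}^{-1}
  \qquad\text{and}\qquad
  \sum_k d_k Q_k^2 = v^{-1} \binom{n}{s}.
\end{equation}
The recurrence of the Hahn polynomials~\cite[\S9.5]{KLS} reads
\begin{equation}\label{eq:recurrence}
  A_k Q_{k+1} = (A_k + C_k - s/2) Q_k - C_k Q_{k-1},
\end{equation}
where
\[
  A_k = \frac{(s-k)(n-s-k)(n+1-k)}{(n-2k)(n+1-2k)},\qquad
  C_k = \frac{k(s+1-k)(n-s+1-k)}{(n+1-2k)(n+2-2k)}.
\]

Assume now that~$s/n \to \sigma \in (0, 1/2)$.  By~\eqref{eq:parseval}, the
numbers $\psi_k = (d_k v / \binom{n}{s})^{1/2} Q_k$ form a unit vector.
Since~$d_{k+1} C_{k+1} = d_k A_k$, they satisfy
\begin{equation}\label{eq:jacobi}
  a_k \psi_{k+1} + a_{k-1} \psi_{k-1} = g_k \psi_k
  \qquad (0 \leq k \leq s),
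\end{equation}
where~$a_k = (A_k C_{k+1})^{1/2}$, $a_{-1} = a_s = 0$,
and~$g_k = A_k + C_k - s/2$.  For~$x \in [0, \sigma]$ put
\[
  u = \sqrt{x(1-x)},\quad
  p(x) = \frac{\sigma(1-\sigma) - u^2}{1 - 4u^2},\quad
  a(x) = u\, p(x),\quad g(x) = p(x) - \frac{\sigma}{2}.
\]
Whenever~$k/n \to x$, we have~$A_k/n \to (1-x) p(x)$
and~$C_k / n \to x p(x)$, hence $a_k/n \to a(x)$ and~$g_k/n \to g(x)$.  The
inequality~$|g(x)| \leq 2a(x)$ is equivalent to
\[
  u^2 - \sigma u \leq \sigma/2 - \sigma^2 \leq u^2 + \sigma u.
\]
So it holds exactly on an interval~$[\kappa, \kappa'] \subseteq (0, \sigma)$,
where~$\kappa$ is the number defined in the introduction.  It is strict in
the interior of this interval; moreover~$g > 2a$ on~$[0, \kappa)$
and~$g(\kappa) = 2a(\kappa) > 0$.

\begin{lemma}\label{lem:turning}
  For every small~$\delta > 0$ and all large enough~$n$:
  \begin{enumerate}
  \item[(i)] $\psi_k > 0$ for all~$k \leq (\kappa - \delta) n$;
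  \item[(ii)] $|\psi_k| + |\psi_{k+1}| \geq e^{-O(\delta) n}$
    whenever~$|k - \kappa n| \leq 2\delta n$;
  \item[(iii)] $\psi_k \leq -e^{-O(\delta) n}$ for some~$k$
    with~$|k - \kappa n| \leq 2\delta n$.
  \end{enumerate}
  The implied constants depend only on~$\sigma$.
\end{lemma}

\begin{proof}
Suppose that~$k \leq (\kappa - \delta) n$ is the first index
with~$\psi_k \leq 0$, and let~$j$ maximize~$\psi_j$ over~$j < k$.
Then~\eqref{eq:jacobi} gives~$g_j \leq a_j + a_{j-1}$, which for large~$n$
contradicts~$g > 2a$ on~$[0, \kappa - \delta]$.  This proves~(i).

For~(ii), let~$j$ maximize~$|\psi_j|$ over all indices.
Then~$|\psi_j| \geq n^{-1/2}$ and $|g_j| \leq a_j + a_{j-1}$, so~$j/n$ is
within~$o(1)$ of~$[\kappa, \kappa']$.  The matrix
\[
  P_i = \begin{pmatrix} g_i/a_i & -a_{i-1}/a_i\\ 1 & 0 \end{pmatrix}
\]
maps~$(\psi_i, \psi_{i-1})$ to~$(\psi_{i+1}, \psi_i)$.  For~$i/n$ in a
neighborhood of~$[\kappa, \kappa']$, both~$P_i$ and its inverse are bounded.
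If~$i/n \to x \in [\kappa, \kappa']$, then~$P_i$ tends to a matrix~$P(x)$
with determinant~$1$ and trace in~$[-2, 2]$,
so~$\|P(x)^\ell\| = O(\ell)$ uniformly in~$x$.  We can therefore fix~$\ell$
such that, for large~$n$, every product of~$\ell$ consecutive
matrices~$P_i$ with~$i/n \in [\kappa, \kappa']$ has norm at
most~$e^{\delta \ell}$.  To go from~$k$ to~$j$ we need at most~$n/\ell$ such
products and~$O(\delta n)$ further steps, forward or backward.
Hence~$|\psi_j| \leq e^{O(\delta) n} (|\psi_k| + |\psi_{k+1}|)$, and~(ii)
follows.

For~(iii), consider the indices~$k$ between~$(\kappa + \delta) n$
and~$(\kappa + 2\delta) n$.  Here we
have~$a_{k-1}/a_k = 1 + o(1)$ and~$0 < g_k / a_k \leq 2 - 2\eta$ for some
fixed~$\eta > 0$.  As long as the ratio~$\rho_{k-1} = \psi_k / \psi_{k-1}$
is positive, \eqref{eq:jacobi} gives
\[
  \rho_k \leq 2 - 2\eta - (1 - o(1)) / \rho_{k-1}
  \leq \min\{2, \rho_{k-1} - \eta\}.
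\]
So~$\psi$ keeps a strict sign for at most~$O(1/\eta)$ consecutive indices.
The neighbors of a zero of~$\psi$ have opposite signs, hence there is~$k$
in the interior of our range with~$\psi_{k-1} > 0 \geq \psi_k$.
Then~$a_k \psi_{k+1} \leq -a_{k-1} \psi_{k-1}$, so
$\min\{\psi_k, \psi_{k+1}\} \leq -(|\psi_{k-1}| + |\psi_k|)/4$.  Now
use~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
For~$k \leq n/2$ we have $\binom{n}{k}/(n+1) \leq d_k \leq \binom{n}{k}$.
So if~$k/n \to x$, then
\[
  |Q_k| = |\psi_k| \exp\bigl(-(E(\sigma) + (h(x) - h(\kappa))/2 + o(1)) n\bigr).
\]
Since~$|\psi_k| \leq 1$, part~(i) of the lemma gives an upper bound
for~$|M_Q|$, while part~(iii) gives a lower bound.  Letting~$\delta \to 0$
we get~$|M_Q| = e^{-(E(\sigma) + o(1)) n}$, and the formula in~(i) follows
from~\eqref{eq:only-hahn}.

To see that~$E(\sigma) > 0$, rewrite~\eqref{eq:recurrence} as
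\[
  A_k (Q_{k+1} - Q_k) = C_k (Q_k - Q_{k-1}) - (s/2) Q_k.
\]
As~$p(x) \leq \sigma$, we have~$A_k \leq (1 + o(1)) s$.  Induction on~$k$
shows that $0 < Q_{k+1} \leq (1/2 + o(1)) Q_k$
for~$k + 1 \leq (\kappa - \delta) n$.  Comparing with part~(ii) of the lemma
and letting~$\delta \to 0$ we get~$E(\sigma) \geq \kappa \ln 2$.

Finally, let~$m = n - 2s$ be bounded.  Both sums in~\eqref{eq:parseval} are
then~$O(n^{1/2})$, so~$K_k = O(n^{-5/4})$ for~$3 \leq k \leq n-3$
and~$Q_k = O(n^{-5/4})$ for~$k \geq 3$.  Since~$s$ is even
we have~$K_{n-k} = K_k$.  The remaining values are~$K_0 = Q_0 = 1$ and
\[
  K_1 = \frac{m}{n},\qquad K_2 = \frac{m^2 - n}{n(n-1)},\qquad
  Q_1 = \frac{m}{n+m},\qquad Q_2 = -\frac{1 + o(1)}{n},
\]
the last two coming from~\eqref{eq:recurrence}.  So both~$M_K$ and~$M_Q$
equal $-(\max\{1, -m\} + o(1))/n$, and~(ii) follows from~\eqref{eq:formula}.
\end{proof}


\section{Concentrated measures}\label{sec:measures}

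From now on we identify the cube with~$\{-1, 1\}^n$, so that two points are
at distance~$s$ when their inner product is~$\tau = n - 2s$.  Constants
implied by~$O(\cdot)$ are absolute.

The \defi{barycenter} of a measure~$\mu$ is~$b(\mu) = \Ex_\mu x$.
Subadditivity of entropy and convexity of~$\Lambda$ give
\begin{equation}\label{eq:entropy}
  D(\mu) \geq \sum_{i=1}^n \Lambda(b(\mu)_i^2)
  \geq n \Lambda(\|b(\mu)\|^2 / n) \geq \|b(\mu)\|^2 / 2.
\end{equation}

\begin{definition}
  A measure~$\nu$ is \defi{$\lambda$-concentrated} if
  $\KL{\mu}{\nu} \geq (\lambda/2) \|b(\mu) - b(\nu)\|^2$ for every
  measure~$\mu$.  It is \defi{$\epsilon$-flat}
  if~$\nu \leq e^{\epsilon n} \omega$ pointwise.
\end{definition}

By~\eqref{eq:entropy}, the uniform measure is $1$-concentrated, and an
$\epsilon$-flat measure~$\nu$ has~$\|b(\nu)\|^2 \leq 2\epsilon n$.

Let~$\nu$ be $\lambda$-concentrated with barycenter~$b$.  The variational
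formula $\ln \Ex_\nu e^f = \max_\mu (\Ex_\mu f - \KL{\mu}{\nu})$ shows that
$\Ex_\nu e^{w \cdot (x - b)} \leq e^{\|w\|^2 / (2\lambda)}$ for
all~$w \in \R^n$.  In particular, the eigenvalues of the covariance matrix
of~$\nu$ are at most~$1/\lambda$.  Let~$\nu'$ be another
$\lambda$-concentrated measure, with barycenter~$b'$, and let~$x \sim \nu$
and~$y \sim \nu'$ be independent.  Write
$W = x \cdot y - b \cdot b' = (x - b) \cdot y + b \cdot (y - b')$ and
integrate first over~$x$ to get
\begin{equation}\label{eq:subgaussian}
  \Ex\, e^{zW} \leq \exp\bigl(z^2 (n + \|b\|^2) / (2\lambda)\bigr)
  \qquad\text{for all~$z \in \R$.}
\end{equation}

For any two measures~$\mu$ and~$\mu'$, with~$x \sim \mu$ and~$y \sim \mu'$
independent, put
\[
  R(\mu, \mu') = \bigl(1 + \Ex (x \cdot y - \tau)^2\bigr)^{1/2}.
\]
We call the pair \defi{balanced} if
\begin{equation}\label{eq:balanced}
  \bigl|\Ex\bigl[\bigl((x - b(\mu)) \cdot (y - b(\mu'))\bigr)
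  (x \cdot y - \tau)^2\bigr]\bigr| \leq n R(\mu, \mu') / 2.
\end{equation}
The next lemma produces measures that are at once concentrated, flat, and
balanced.

\begin{lemma}\label{lem:minimizer}
  Let~$0 < \lambda' < \lambda \leq 1$, let~$\nu_1$, \dots,~$\nu_k$ be
  $\lambda$-concentrated, and let~$B_a$ be a nonempty subset of the support
  of~$\nu_a$.  For measures~$\mu_a$ on~$B_a$ put
  \[
    L_a = \KL{\mu_a}{\nu_a} - \frac{\lambda'}{2} \|b(\mu_a) - b(\nu_a)\|^2
    + 2 \sum_{a' \neq a} R(\mu_a, \mu_{a'}) \geq 0.
  \]
  If~$(\mu_1, \ldots, \mu_k)$ minimizes~$L_1 + \cdots + L_k$, then:
  \begin{enumerate}
  \item[(i)] every~$\mu_a$ is $\lambda'$-concentrated;
  \item[(ii)] $\mu_a \leq \exp\bigl(L_a + 5\sqrt{n L_a / (\lambda - \lambda')}\,\bigr)\, \nu_a$
    pointwise;
  \item[(iii)] every pair~$\mu_a$, $\mu_{a'}$ with~$a \neq a'$ is balanced;
  \item[(iv)] if~$k = 1$, then replacing~$\mu_1$ by~$\mu_1[B]$
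    increases~$L_1$ by at most~$-\ln \mu_1(B)$.
  \end{enumerate}
\end{lemma}

Minimizers exist by compactness.

\begin{proof}
Write~$b_a = b(\mu_a)$, $\Delta_a = b_a - b(\nu_a)$,
and~$R_{aa'} = R(\mu_a, \mu_{a'})$ for the values at the minimizer.  In the
objective function, replace the term~$R$ of each pair~$a$, $a'$ by the upper
bound~$(R^2 + R_{aa'}^2) / (2R_{aa'})$, and call the result~$F$.  The two
functions agree at~$(\mu_1, \ldots, \mu_k)$, so this point also
minimizes~$F$.

Fix~$a$ and put
\[
  \phi(x) = \sum_{a' \neq a} \frac{2}{R_{aa'}}
  \Ex_{y \sim \mu_{a'}} (x \cdot y - \tau)^2 \geq 0.
\]
Let~$f(x) = \lambda' \Delta_a \cdot x - \phi(x) + \text{const}$, where the
constant is such that~$\pi = e^f \nu_a$ is a measure on~$B_a$.  If~$\mu_a$
alone is replaced by a measure~$\mu$ on~$B_a$, then up to an additive
constant~$F$ equals
\[
  \KL{\mu}{\pi} - (\lambda'/2) \|b(\mu) - b_a\|^2.
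\]
Comparing~$\mu = \mu_a$ with~$\mu = \pi$ we see
that~$\KL{\mu_a}{\pi} \leq 0$, so~$\mu_a = \pi$.  The displayed expression
is therefore the increment of~$F$.  It is nonnegative, which gives~(i), and
it is at most~$\KL{\mu}{\mu_a}$, which gives~(iv).

Next, $\Ex_{\mu_a} f = \KL{\mu_a}{\nu_a}$ and
$\Ex_{\mu_a} \phi \leq 2 \sum_{a' \neq a} R_{aa'}$.  Since~$\|x - b_a\|$
and~$\|\Delta_a\|$ are at most~$2\sqrt{n}$,
\[
  f(x) \leq \KL{\mu_a}{\nu_a} + 2 \sum_{a' \neq a} R_{aa'}
  + 2\sqrt{n} \|\Delta_a\| \leq L_a + 3\sqrt{n} \|\Delta_a\|.
\]
As~$\nu_a$ is $\lambda$-concentrated, we
have~$L_a \geq (\lambda - \lambda') \|\Delta_a\|^2 / 2$, and~(ii) follows.

For~(iii), fix a coordinate~$i$ and write~$\bar{x} = x - b_a$
and~$\bar{y} = y - b_{a'}$.  For small~$z$, replace~$\mu_a$
by~$(1 + z \bar{x}_i) \mu_a$ and~$\mu_{a'}$
by~$(1 \pm z \bar{y}_i) \mu_{a'}$.  Each of these changes alone
increases~$F$ by at most~$z^2/2 + O(|z|^3)$, because a coordinate has
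variance at most~$1$.  Since~$R^2$ is affine in each argument, both changes
together increase~$F$ by at most
\[
  z^2 + O(|z|^3) \pm \frac{2z^2}{R_{aa'}}
  \Ex[\bar{x}_i \bar{y}_i (x \cdot y - \tau)^2].
\]
This is nonnegative for both signs,
so~$|\Ex[\bar{x}_i \bar{y}_i (x \cdot y - \tau)^2]| \leq R_{aa'}/2$.  Now sum
over~$i$.
\end{proof}


\section{From approximate to exact simplices}\label{sec:exact}

For a complex number~$\rho$ and a function~$f$ on the cube, let
\[
  (T_\rho f)(y) = \Ex_{x \sim \omega} f(x) \prod_{j=1}^n (1 + \rho x_j y_j).
\]
Norms of functions are taken with respect to~$\omega$.
Beckner~\cite[Lemmas~1 and~2]{Beckner} proved that
\begin{equation}\label{eq:beckner}
  \|T_\rho f\|_{q/(q-1)} \leq \|f\|_q
  \qquad\text{if~$1 < q \leq 2$ and~$\rho = \pm i\sqrt{q - 1}$.}
\end{equation}
We use this to show that a balanced pair hits the inner product~$\tau$
exactly.

\begin{lemma}\label{lem:local}
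  There is an absolute constant~$\epsilon \in (0, 1/20]$ such that the
  following holds for large~$n$.  Let~$\mu$, $\mu'$ be a balanced pair of
  $(1 - \epsilon)$-concentrated and $\epsilon$-flat measures, and
  let~$x \sim \mu$ and~$y \sim \mu'$ be independent.
  Then~$\Ex (x \cdot y - \tau)^2 \leq 2n$.  If
  moreover~$x \cdot y \equiv \tau \pmod 4$ almost surely, then
  \[
    \Pr(x \cdot y = \tau) \geq 1 / (6\sqrt{n}).
  \]
\end{lemma}

\begin{proof}
Let~$b$, $b'$ be the barycenters and~$\Sigma$, $\Sigma'$ the covariance
matrices.  Write $x \cdot y - \tau = m + W$,
where~$m = b \cdot b' - \tau$ and~$W = X + Y$ with
\[
  X = b' \cdot (x - b) + b \cdot (y - b'),\qquad Y = (x - b) \cdot (y - b').
\]
The variables~$X$ and~$Y$ are uncorrelated and have mean zero.
As~$\|b\|^2$, $\|b'\|^2 \leq 2\epsilon n$, we
have~$\Ex X^2 = O(\epsilon n)$, and both~$\Sigma$ and~$\Sigma'$ have trace at
least~$(1 - 2\epsilon) n$.  With~$\lambda = 1 - \epsilon$, the
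inequality~$\langle I/\lambda - \Sigma, I/\lambda - \Sigma' \rangle \geq 0$
then gives
\[
  \Ex W^2 \geq \Ex Y^2 = \langle \Sigma, \Sigma' \rangle
  \geq (1 - O(\epsilon)) n.
\]

By~\eqref{eq:subgaussian}, $\Ex\, e^{zW} \leq e^{(1 + O(\epsilon)) z^2 n / 2}$.
So~$\Ex W^2 = (1 + O(\epsilon)) n$ and~$\Ex W^4 = O(n^2)$.
Take~$z = \pm\sqrt{\epsilon / n}$ and use the inequality
$e^u \geq 1 + u + u^2/2 + u^3/6$, valid for all real~$u$.  We
get~$|z^3 \Ex W^3| = O(\epsilon^2)$, that
is,~$|\Ex W^3| = O(\epsilon^{1/2} n^{3/2})$.  By the Cauchy--Schwarz
inequality the same bound holds for~$\Ex[X W^2]$.  Hence
\[
  \Ex[Y (m + W)^2] = 2m \Ex Y^2 + \Ex W^3 - \Ex[X W^2]
  = 2m \Ex Y^2 + O(\epsilon^{1/2} n^{3/2}).
\]
Since~$R(\mu, \mu') \leq 1 + |m| + (\Ex W^2)^{1/2}$,
inequality~\eqref{eq:balanced} yields
\[
  (2 - O(\epsilon)) |m| \leq (1 + |m| + \sqrt{n}\,) / 2 + O(\sqrt{\epsilon n}).
\]
For small~$\epsilon$ and large~$n$ this forces~$|m| \leq \sqrt{n}/2$, and
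so~$m^2 + \Ex W^2 \leq 2n$.

For the second statement,
let~$\varphi(\theta) = \Ex\, e^{i\theta (x \cdot y - \tau)}$.  The congruence
gives
\[
  \Pr(x \cdot y = \tau) = \frac{2}{\pi} \int_{-\pi/4}^{\pi/4}
  \operatorname{Re} \varphi(\theta)\, d\theta,
\]
and the first statement
gives~$\operatorname{Re} \varphi(\theta) \geq 1 - n\theta^2$.

Let~$f$ and~$f'$ be the densities of~$\mu$ and~$\mu'$ with respect
to~$\omega$.  For~$0 < |\theta| \leq \pi/4$ put~$\rho = i \tan\theta$
and~$q = 1/\cos^2\theta$.  Flatness
gives~$\|f\|_q \leq \|f\|_\infty^{1 - 1/q} \leq e^{\epsilon n \sin^2\theta}$,
and likewise for~$f'$.
Since~$e^{i\theta x_j y_j} = (1 + \rho x_j y_j) \cos\theta$, Hölder's
inequality and~\eqref{eq:beckner} imply
\[
  |\varphi(\theta)| = |\Ex_\omega [f'\, T_\rho f]| \cos^n\theta
  \leq e^{2\epsilon n \theta^2} e^{-n\theta^2/2} \leq e^{-0.4 n \theta^2}.
\]
Use the first estimate for~$|\theta| \leq n^{-1/2}$ and the second one
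elsewhere.  As $2\int_1^\infty e^{-0.4 u^2}\, du < 1.05$, the probability is
at least~$(2/\pi)(4/3 - 1.05) / \sqrt{n} > 1/(6\sqrt{n})$.
\end{proof}

We fix this~$\epsilon$ for the rest of the section, together with a
set~$A \subseteq \{-1,1\}^n$ such that~$x \cdot y \equiv \tau \pmod 4$ for
all~$x$, $y \in A$.  The next lemma shows that the conclusion above survives,
with a controlled loss, when we pass to subsets.

\begin{lemma}\label{lem:robust}
  There are absolute constants~$C \geq 1$ and~$\eta_0 > 0$ such that the
  following holds for large~$n$.  Let~$\nu$, $\nu'$ be
  $(1 - \epsilon/2)$-concentrated and $(\epsilon/2)$-flat measures on~$A$
  with~$|b(\nu) \cdot b(\nu') - \tau| \leq \sqrt{2n}$.
  If~$1/n \leq \eta \leq \eta_0$ and~$\nu(B)$, $\nu'(B') \geq e^{-\eta n}$,
  then
  \[
    (\nu \times \nu')(\{\, (x, y) \in B \times B' : x \cdot y = \tau \,\})
    \geq e^{-C \eta^{1/4} n}.
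  \]
\end{lemma}

\begin{proof}
We may assume that~$B$ and~$B'$ lie in the supports.  Under~$\nu \times \nu'$,
the variable~$W = x \cdot y - b(\nu) \cdot b(\nu')$
satisfies~$\Ex\, e^{zW} \leq e^{2 z^2 n}$ by~\eqref{eq:subgaussian}.
Averaging over a centered Gaussian~$z$ of variance~$1/(8n)$
gives~$\Ex\, e^{W^2/(16n)} \leq \sqrt{2}$.  By Jensen's inequality, the mean
of~$W^2$ conditioned on~$B \times B'$ is at
most~$16 n \ln(\sqrt{2}\, e^{2\eta n})$.
Hence~$R(\nu[B], \nu'[B']) = O(\eta^{1/2} n)$.

Apply Lemma~\ref{lem:minimizer} to the measures~$\nu$, $\nu'$ and the
sets~$B$, $B'$, with~$\lambda = 1 - \epsilon/2$ and~$\lambda' = 1 - \epsilon$.
The pair~$(\nu[B], \nu'[B'])$ shows that the minimum is~$O(\eta^{1/2} n)$.
So the minimizer is a balanced pair of $(1-\epsilon)$-concentrated
measures~$\mu$ on~$B$ and~$\mu'$ on~$B'$ with
\[
  \mu \leq e^{O(\eta^{1/4}) n} \nu\qquad\text{and}\qquad
  \mu' \leq e^{O(\eta^{1/4}) n} \nu'.
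\]
If~$\eta_0$ is small enough, both are $\epsilon$-flat.  By
Lemma~\ref{lem:local}, the set in the statement has measure at
least~$1/(6\sqrt{n})$ under~$\mu \times \mu'$.  The result follows,
as~$\eta^{1/4} n \geq n^{3/4}$.
\end{proof}

\begin{theorem}\label{thm:exact}
  There is an absolute constant~$c_1 > 0$ such that the following holds for
  every~$r \geq 2$ and all large enough~$n$.  Suppose that there are
  $(1/2)$-concentrated measures~$\nu_1$, \dots,~$\nu_{2r}$ on~$A$ with
  \[
    D(\nu_a) \leq c_1 n\qquad\text{and}\qquad
    |b(\nu_a) \cdot b(\nu_{a'}) - \tau| \leq c_1 n / r
    \quad\text{for all~$a \neq a'$.}
  \]
  Then~$A$ contains an $(r, s)$-simplex.
\end{theorem}

\begin{proof}
By~\eqref{eq:subgaussian}, $R(\nu_a, \nu_{a'}) \leq c_1 n/r + O(\sqrt{n})$.
Apply Lemma~\ref{lem:minimizer} to~$2r$ copies of the measure~$\omega$ and of
the set~$A$, with~$\lambda = 1$ and~$\lambda' = 1 - \epsilon/2$.  At the
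point~$(\nu_1, \ldots, \nu_{2r})$ every~$L_a$ is at most~$5 c_1 n$.  So at the
minimizer at least~$r$ of the~$L_a$ are at most~$10 c_1 n$; call the
corresponding measures~$\mu_1$, \dots,~$\mu_r$.  They are
$(1 - \epsilon/2)$-concentrated and pairwise balanced, and if~$c_1$ is small
enough they are $(\epsilon/2)$-flat.  Lemma~\ref{lem:local}
gives~$|b(\mu_a) \cdot b(\mu_{a'}) - \tau| \leq \sqrt{2n}$, so
Lemma~\ref{lem:robust} applies to every pair of them.

Put~$\eta_1 = n^{-1/2}$ and~$\eta_{j+1} = C (2\eta_j)^{1/4}$.  For~$j \leq r$
these numbers tend to zero with~$n$.  We choose the vertices one at a time.
Given~$x_1$, \dots,~$x_{j-1}$, let~$B$ be the set of points of~$A$ that have
inner product~$\tau$ with all of them.  Assume
that~$\mu_a(B) \geq e^{-\eta_j n}$ for all~$a \geq j$, which is true
for~$j = 1$.  For~$a > j$ let
\[
  Z_a = \{\, x \in B : \mu_a(\{\, y \in B : x \cdot y = \tau \,\})
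  < e^{-\eta_{j+1} n} \,\}.
\]
Then~$\mu_j(Z_a) < e^{-2\eta_j n}$, for otherwise the sets~$Z_a$ and~$B$ would
contradict Lemma~\ref{lem:robust} with~$\eta = 2\eta_j$.
Since~$r e^{-2\eta_j n} < e^{-\eta_j n}$, there is a point~$x_j \in B$
outside all the~$Z_a$, and the assumption holds for~$j + 1$.  The
points~$x_1$, \dots,~$x_r$ form the required simplex.
\end{proof}


\section{Finding approximate simplices}\label{sec:approx}

To find the measures needed in Theorem~\ref{thm:exact}, we start with
barycenters whose inner products are too small and push them all in common
random directions.  Restoring concentration after a push may move a
barycenter a long way, but we can arrange that this move is almost
orthogonal to the other barycenters.  The inner products then change
slowly, and Ramsey's theorem gives many measures that reach the target at
the same time.

Each push uses Borell's reverse hypercontractive inequality~\cite{Borell}
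(see also~\cite{MORSS}) in the following form: if~$f \geq 0$
and~$0 < \rho \leq 1/2$, then
\begin{equation}\label{eq:borell}
  \Ex_\omega [1 / T_\rho f] \leq 1 / \|f\|_q\qquad\text{for~$q = 1 - 2\rho^2$.}
\end{equation}

\begin{lemma}\label{lem:push}
  Fix~$\theta \in (0, 1/2]$.  If~$\nu$ is $(1/2)$-concentrated and
  $(1/50)$-flat, then
  \[
    \nu(\{\, x : x \cdot w \geq \theta n / 4 \,\}) \geq e^{-4\theta^2 n}
  \]
  for all but a fraction~$o(1)$ of the points~$w \in \{-1, 1\}^n$, uniformly
  in~$\nu$.
\end{lemma}

\begin{proof}
Let~$f$ be the density of~$\nu$ and put~$\rho = \tanh\theta$, so
that $\Ex_\nu e^{\theta x \cdot w} = (T_\rho f)(w) \cosh^n\theta$.  In
\eqref{eq:borell} we have~$q \geq 1/2$,
hence~$\|f\|_q \geq \|f\|_\infty^{1 - 1/q} \geq e^{-0.08\theta^2 n}$.
Also,~$\cosh\theta \geq e^{0.4\theta^2}$.  By Markov's inequality, all but a
fraction~$o(1)$ of the points~$w$ satisfy
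\[
  \Ex_\nu e^{\theta x \cdot w} \geq e^{\theta^2 n / 4}\qquad\text{and}\qquad
  |b(\nu) \cdot w| \leq n^{2/3}.
\]

For such a point there is a number~$u$ such that the
set~$B = \{\, x : x \cdot w = un \,\}$ has
$\nu(B) \geq e^{(\theta^2/4 - \theta u) n} / (n+1)$.  On the other hand,
\[
  -\ln \nu(B) \geq \|b(\nu[B]) - b(\nu)\|^2 / 4 \geq (u^2/4 - o(1)) n.
\]
So~$u^2 - 4\theta u + \theta^2 \leq o(1)$.  The roots of this quadratic
are~$(2 \pm \sqrt{3})\theta$, hence~$\theta/4 \leq u \leq 4\theta$ for
large~$n$, and~$\nu(B) \geq e^{-4\theta^2 n}$.
\end{proof}

\begin{theorem}\label{thm:approx}
  Fix an integer~$k \geq 2$ and positive numbers~$p$, $\theta$, and~$\gamma$
  with $\theta^2 \leq p \leq 10^{-8}$ and~$\gamma < \Lambda(p)$.  If~$n$ is
  large enough and~$\omega(A) \geq e^{-\gamma n}$, then there are
  $(1/2)$-concentrated measures~$\nu_1$, \dots,~$\nu_k$ on~$A$ with
  \[
    D(\nu_a) \leq 500 p n\qquad\text{and}\qquad
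    pn \leq b(\nu_a) \cdot b(\nu_{a'}) \leq (p + 10\theta) n
    \quad\text{for all~$a \neq a'$.}
  \]
\end{theorem}

\begin{proof}
For a nonempty set~$B$, let~$e(B)$ be the minimum
of~$D(\mu) - \|b(\mu)\|^2/4$ over the measures on~$B$, and let~$\nu_B$ be a
minimizer.  By~\eqref{eq:entropy} we have~$D(\nu_B) \leq 2e(B)$.
Lemma~\ref{lem:minimizer}, applied to the single measure~$\omega$
with~$\lambda = 1$ and~$\lambda' = 1/2$, shows that~$\nu_B$ is
$(1/2)$-concentrated, that it is $(1/50)$-flat if~$e(B) \leq 250 p n$, and
that
\begin{equation}\label{eq:energy}
  e(B') \leq e(B) - \ln \nu_B(B')\qquad\text{for nonempty~$B' \subseteq B$.}
\end{equation}

Put~$m = \lceil 48 p / \theta^2 \rceil$, so~$48p \leq m\theta^2 \leq 49p$.
By Ramsey's theorem there is~$N$, independent of~$n$, such that every
coloring of the pairs of~$\{1, \ldots, N\}$ with~$m + 1$ colors has a
monochromatic set with at least~$\max\{k, 1/p\}$ elements.  We construct
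sets~$B_1$, \dots,~$B_N \subseteq A$ and shrink them in~$m$ rounds.  At every
moment,~$b_a$ denotes the barycenter of~$\nu_{B_a}$; it lies in the convex
hull of~$B_a$.

\medbreak\noindent\textit{The initial sets.}
Fix~$\lambda_0 \in (0, 1/2]$ with~$\gamma + \lambda_0 < \Lambda(p)$, and
let~$\nu_0$ minimize $D(\mu) - (\lambda_0/2) \|b(\mu)\|^2$ over the measures
on~$A$.  It is $\lambda_0$-concentrated by Lemma~\ref{lem:minimizer}.  The
measure~$\omega[A]$ shows that the minimum is at most~$\gamma n$,
so~$D(\nu_0) \leq (\gamma + \lambda_0) n$.  By~\eqref{eq:entropy}, the
barycenter~$b_0$ of~$\nu_0$ satisfies~$\|b_0\|^2 \leq (p - \delta) n$ for
some~$\delta > 0$ independent of~$n$.

For~$a = 1$, \dots,~$N$ in turn, set
\[
  B_a = \{\, x \in A : |(x - b_0) \cdot b_{a'}| \leq n^{2/3}
  \text{ for all~$0 \leq a' < a$} \,\}.
\]
Each of these linear forms has variance at most~$n/\lambda_0$ under~$\nu_0$,
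so~$\nu_0(B_a) \geq 1/2$ by Chebyshev's inequality.  Part~(iv) of
Lemma~\ref{lem:minimizer} and~$\lambda_0 \leq 1/2$ then
give $e(B_a) \leq \gamma n + \ln 2 \leq pn$.  For~$1 \leq a' < a$,
\[
  b_a \cdot b_{a'} \leq b_0 \cdot b_{a'} + n^{2/3}
  \leq \|b_0\|^2 + 2n^{2/3} < pn.
\]

\medbreak\noindent\textit{The rounds.}
Each round will increase~$e(B_a)$ by at most~$5\theta^2 n$.  So we always
have~$e(B_a) \leq 246 pn$, and Lemma~\ref{lem:push} applies to~$\nu_{B_a}$.
At the start of round~$j$, choose~$w_j \in \{-1, 1\}^n$ that satisfies the
conclusion of that lemma for all~$N$ measures and
has~$|w_i \cdot w_j| \leq n^{2/3}$ for all~$i < j$.  Almost every point will
do.

Now update~$B_1$, \dots,~$B_N$ one after the other.  To update~$B_a$,
write~$\nu = \nu_{B_a}$ and partition the
set~$\{\, x \in B_a : x \cdot w_j \geq \theta n/4 \,\}$ according to the
integers~$\lfloor x \cdot b_{a'} \rfloor$ for~$1 \leq a' \leq N$,
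$a' \neq a$.  There are at most~$(2n+1)^N$ parts, so some part~$B'$
has~$\nu(B') \geq e^{-5\theta^2 n}$.  Replace~$B_a$ by~$B'$.
By~\eqref{eq:energy}, this increases~$e(B_a)$ by at most~$5\theta^2 n$, as
promised.

Since~$\nu$ is $(1/2)$-concentrated, the old barycenter is within
distance~$\theta\sqrt{20 n}$ of~$b(\nu[B'])$.  Both~$b(\nu[B'])$ and the new
barycenter lie in the convex hull of~$B'$, on which~$x \cdot b_{a'}$ varies
by at most~$1$.  So the update changes~$b_a \cdot b_{a'}$ by at
most~$\sqrt{20}\,\theta n + 1 \leq 5\theta n$, and a whole round changes it
by at most~$10\theta n$.

\medbreak\noindent\textit{The coloring.}
Color the pair~$\{a, a'\}$ by the first round at whose
end~$b_a \cdot b_{a'} \geq pn$, or by~$\infty$ if there is no such round.
Let~$S$ be a monochromatic set with~$|S| \geq \max\{k, 1/p\}$.

Suppose its color is~$\infty$, and let~$\bar{b}$ be the average of the final
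barycenters~$b_a$ over~$a \in S$.
Then~$\|\bar{b}\|^2 \leq n/|S| + pn \leq 2pn$.  But the
vector~$w = w_1 + \cdots + w_m$ satisfies~$\|w\|^2 = (m + o(1)) n$
and~$\bar{b} \cdot w \geq m\theta n/4$, whence
\[
  \|\bar{b}\|^2 \geq (m\theta^2/16 - o(1)) n \geq (3p - o(1)) n,
\]
a contradiction.  So the color of~$S$ is some round~$j$.  At the end of that
round, any~$k$ of the measures~$\nu_{B_a}$ with~$a \in S$ are as required.
\end{proof}


\section{Bounds for the independence number}\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Let~$c = \min\{10^{-8}/2, c_1/1000\}$, with~$c_1$ as in
Theorem~\ref{thm:exact}.

For the lower bound, put~$t_r = (1 + (r-1)\tau/n)/r$, which tends
to~$t + (1-t)/r$.  The sum of the vertices of an $(r, s)$-simplex has
norm~$r\sqrt{t_r n}$, so its inner product with the all-ones vector~$\one$
is at most~$r n \sqrt{t_r}$.  Hence the Hamming
ball~$\{\, x : \one \cdot x > n\sqrt{t_r} \,\}$ contains no such simplex.  Its
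density is~$e^{-(\Lambda(t_r) + o(1)) n}$.

For the upper bound, put~$p = t + c/r \leq 2c$ and~$\theta = c/(10r)$, and
fix numbers $0 < \gamma' < \gamma < \Lambda(p)$.  Take any set of density at
least~$e^{-\gamma' n}$.  Split it according to the parity of the number of
coordinates equal to~$-1$, and let~$A$ be the larger part.
Then~$\omega(A) \geq e^{-\gamma n}$ for large~$n$.  All distances in~$A$ are
even, and so is~$s$, hence~$x \cdot y \equiv \tau \pmod 4$ for all~$x$,
$y \in A$.

Theorem~\ref{thm:approx} with~$k = 2r$ gives $(1/2)$-concentrated measures
on~$A$ with $D(\nu_a) \leq 1000 cn \leq c_1 n$.  Since~$\tau = (t + o(1)) n$,
the inner products of their barycenters are within~$3cn/r \leq c_1 n/r$
of~$\tau$.  By Theorem~\ref{thm:exact}, the set~$A$ contains an
$(r, s)$-simplex.  As~$\gamma'$ can be arbitrarily close to~$\Lambda(p)$, we
are done.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
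Let~$t = 1 - 2\sigma$.  If~$t \leq c$, then Theorem~\ref{thm:alpha} gives the
rate~$\Lambda(t + c/r) \geq (c/2)(t + 1/r)$.  If~$t > c$,
put~$m = \lfloor 2s/(1-c) \rfloor$, so that~$m \leq n$ for large~$n$
and~$(m - 2s)/m \to c$.  Partition the cube into subcubes of dimension~$m$ to
get
\[
  \alpha(H_r(n, s)) / 2^n \leq \alpha(H_r(m, s)) / 2^m
  \leq e^{-(c/2 + o(1)) m} \leq e^{-(c\sigma + o(1)) n}.
\]
In both cases~(i) holds with the constant~$c/2$.

In particular, if~$s/n \to 1/4$, then sets without $(r, s)$-simplices have
density at most~$e^{-cn/16}$ for large~$n$.  In the scaled
cube~$s^{-1/2}\{0,1\}^n \subseteq \R^n$ these simplices have Euclidean
side~$1$, so a coloring of~$\R^n$ as in~(ii) needs at least~$e^{cn/16}$
colors.  An $(r, s)$-simplex made of sets of the same size is a weak
$r$-sunflower, so a family as in~(iii) has at most~$(n+1) 2^n e^{-cn/16}$
members.  All three statements therefore hold with~$c' = c/20$.
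\end{proof}


\end{document}
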